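# Hyperbolic convexity of nonlinear resolvents by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elin, Shoikhet and Sugawa proved that the nonlinear resolvents of a generator $f(z)=zp(z)$, $\operatorname{Re}p>0$, on the unit disk are hyperbolically convex, have derivative with positive real part, and have decreasing images. Their proof of convexity rests on Solynin's solution of a conjecture of Mejía and Pommerenke. We give a one-page, self-contained proof of the whole theorem. Convexity follows from Rouché's theorem and the intermediate value theorem: if it failed, a function that takes each value in the disk twice would take some value four times. The same count proves Solynin's theorem itself, and an extension of it due to Efraimidis and Gumenyuk.

## 1. Introduction

Let $\mathbb D$ be the open unit disk. The hyperbolic geodesics of $\mathbb D$ are the images of the diameter $(-1,1)$ under the conformal automorphisms of $\mathbb D$. A subset of $\mathbb D$ is *hyperbolically convex* if it contains the geodesic segment between any two of its points. A univalent self-map of $\mathbb D$ is called hyperbolically convex if its image is.

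The following is the main theorem of Elin, Shoikhet and Sugawa [4, Theorem 2.5]. We include the existence of the resolvent in the statement, and prove that too.

**Theorem 1.** *Let $f(z)=zp(z)$, where $p$ is holomorphic in $\mathbb D$ and $\operatorname{Re}p>0$. For every $r\ge0$ and $w\in\mathbb D$, the equation*
$$z+rf(z)=w$$
*has a unique solution $z=J_r(w)$ in $\mathbb D$. The resolvent $J_r:\mathbb D\to\mathbb D$ is holomorphic and univalent, and:*

*(a) $J_r(\mathbb D)$ is hyperbolically convex;*

*(b) $\operatorname{Re}J_r'(w)>0$ for all $w\in\mathbb D$;*

*(c) $J_r(\mathbb D)\subset J_s(\mathbb D)$ whenever $0\le s<r$.*

### Previous proofs

In [4], part (b) is derived from the Berkson–Porta representation of an auxiliary generator, and part (c) from a direct computation. Hotta, Schleißinger and Sugawa [7] extended (c) to bounded convex domains in $\mathbb C^n$.

The difficulty lies in (a). In [4] it is deduced from the following theorem, conjectured by Mejía and Pommerenke [9] and proved by Solynin [10]:

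> If $\varphi:\mathbb D\to\mathbb D$ is holomorphic and $\varphi(0)\ne0$, then $\{z\in\mathbb D:|z|<|\varphi(z)|\}$ is hyperbolically convex.

The simplest earlier proof of Solynin's theorem known to me is that of Efraimidis and Gumenyuk [2, Theorem 3.1]. They prove a more general statement, by a method they describe as simpler than Solynin's. Their proof has four parts.

1. The set is starlike, hence connected. This is quoted from Arango, Mejía and Pommerenke [1].
2. Three lemmas reduce convexity to a local support condition at boundary points.
3. The gradient of the defining function does not vanish on the boundary.
4. The defining function is expanded to second order along the tangent geodesic. The second-order term is estimated using the inequality $|c_1|\le1-|c_0|^2$ for the coefficients of an auxiliary bounded function.

Iancu and Nechita [8] later extracted curvature bounds from the same computation.

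### What is new

The statements in this paper are known. The contribution is the proof of convexity, which to my knowledge is new. It replaces all four parts above by a single count of zeros. It takes no derivatives, does not use the Schwarz lemma, and needs no information about the connectedness of the set or the regularity of its boundary.

The complete proof of Theorem 1 is in Section 2. It uses Rouché's theorem, the intermediate value theorem and, for (b) only, the Schwarz–Pick lemma. No semigroup theory is needed. Section 3, which is not needed for Theorem 1, shows that the same count gives Solynin's theorem and [2, Theorem 3.1] in full.

Some ingredients are borrowed. Obtaining $J_r$ by counting zeros, and describing its image as a sublevel set, are as in [4]. The product $F(z)\overline{F(\bar z)}$ is a classical device for bounding the number of intersections of a lemniscate with a line; compare [5]. The convex combination used for (c) is the one in the standard resolvent identity. For (b) we compare $|zh'|$ with $\operatorname{Re}h$, as Elin and Jacobzon [3] did for large $r$ by means of the Herglotz formula.

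## 2. Proof of Theorem 1

Zeros and values are counted with multiplicity. We use Rouché's theorem in the following form.

**Lemma.** *Let $G$ be holomorphic in $\mathbb D$, with exactly $n$ zeros, and suppose that $\liminf_{|z|\to1}|G(z)|\ge1$. Then $G$ takes each value $w\in\mathbb D$ exactly $n$ times.*

*Proof.* Choose $\rho\in(0,1)$ such that $|G(z)|>|w|$ for $\rho\le|z|<1$. Neither $G$ nor $G-w$ vanishes in this annulus. By Rouché's theorem they have equally many zeros in $|z|<\rho$. ∎

Fix $r\ge0$ and put
$$h=1+rp,\qquad g(z)=z+rf(z)=zh(z),\qquad \Omega_r=\{z\in\mathbb D:|z+rf(z)|<1\}.$$

**Existence.** Since $\operatorname{Re}h\ge1$, we have $|g(z)|\ge|z|$, and the only zero of $g$ is a simple zero at the origin. By the Lemma, $g$ takes each value in $\mathbb D$ exactly once. So $g:\Omega_r\to\mathbb D$ is a holomorphic bijection. Its inverse $J_r$ is holomorphic and univalent, and $J_r(\mathbb D)=\Omega_r$.

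**Proof of (a).** Suppose that $\Omega_r$ is not hyperbolically convex. Then there are an automorphism $T$ of $\mathbb D$ and real numbers $-1<a<b<c<1$ such that $T(a),T(c)\in\Omega_r$ and $T(b)\notin\Omega_r$. The function
$$G(z)=g(T(z))\,\overline{g(T(\bar z))}$$
is holomorphic in $\mathbb D$. It has exactly two zeros, one from each factor, and
$$|G(z)|\ge|T(z)|\,|T(\bar z)|\longrightarrow1\qquad\text{as }|z|\to1 .$$
By the Lemma, $G$ takes each value in $\mathbb D$ exactly twice.

For real $x$ we have $G(x)=|g(T(x))|^2\ge 0$. Hence $G(a)<1$, $G(c)<1$ and $G(b)\ge1$. Choose a real number $w$ with
$$\max\{G(a),G(c)\}<w<1 .$$
On $(-1,1)$, the real function $G-w$ is negative at $a$ and $c$, and positive at $b$ and near $\pm1$. It therefore vanishes in each of the four intervals
$$(-1,a),\qquad(a,b),\qquad(b,c),\qquad(c,1).$$
This is a contradiction.

**Proof of (b).** The Schwarz–Pick lemma for maps of $\mathbb D$ into the right half-plane says that $(1-|z|^2)|p'(z)|\le2\operatorname{Re}p(z)$ (see, for example, [6, Chapter I]). Multiplying by $r$ gives
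$$(1-|z|^2)\,|h'(z)|\le2\,(\operatorname{Re}h(z)-1).$$
Let $z=J_r(w)$, $t=|z|$ and $u=\operatorname{Re}h(z)\ge 1$. Since $tu\le|g(z)|<1$, we have $u-1<u(1-t)$. Therefore
$$|zh'(z)|\le\frac{2t(u-1)}{1-t^2}\le\frac{2t}{1+t}\,u<u=\operatorname{Re}h(z).\tag{1}$$
So $g'(z)=h(z)+zh'(z)$ has positive real part, and hence so does $J_r'(w)=1/g'(z)$.

**Proof of (c).** Let $0\le s<r$ and $z\in\Omega_r$. Then
$$z+sf(z)=\Big(1-\frac sr\Big)z+\frac sr\,g(z)$$
is a convex combination of two points of $\mathbb D$. So it lies in $\mathbb D$, which means that $z\in\Omega_s$. This completes the proof of Theorem 1. ∎

**Remark.** Inequality (1) also shows that $J_r$ is starlike of order $1/2$, as stated in [4, Corollary 2.6]. Indeed, for $z=J_r(w)$ the number $\zeta=zh'(z)/h(z)$ lies in $\mathbb D$ by (1), so
$$\operatorname{Re}\frac{wJ_r'(w)}{J_r(w)}=\operatorname{Re}\frac1{1+\zeta}>\frac12 .$$

## 3. The same count proves Solynin's theorem

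The brevity of the proof of (a) does not depend on the special form of resolvents. In the next theorem, the case $\lambda=1$ is Solynin's theorem [10]. The case $\lambda>1$ answers a question from [1] and is due to Efraimidis and Gumenyuk [2, Theorem 3.1].

**Theorem 2.** *Let $\varphi:\mathbb D\to\mathbb D$ be holomorphic and let $\lambda\ge1$. Then the (possibly empty) set*
$$E=\{z\in\mathbb D:\ 1-|\varphi(z)|^2<\lambda(1-|z|^2)\}$$
*is hyperbolically convex. Unless $\lambda=1$ and $\varphi$ is an automorphism, the convexity is strict: each geodesic meets $\partial E$ in at most two points.*

*Proof.* Write $F^*(z)=\overline{F(\bar z)}$. Given an automorphism $T$ of $\mathbb D$, put
$$\psi=\varphi\circ T,\qquad B=TT^*,\qquad \Psi=\frac{\lambda-1+\psi\psi^*}{\lambda}.$$
The function $B$ has exactly two zeros, and $|B(z)|\to1$ as $|z|\to1$. Also $|\Psi|<1$, because $\lambda\ge1$. Rouché's theorem on circles close to $\partial\mathbb D$ therefore gives
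$$B-t\Psi\ \text{ has exactly two zeros in }\mathbb D\qquad(0<t<1).\tag{2}$$
For $x\in(-1,1)$, both $B(x)$ and $\Psi(x)$ are real and nonnegative, and
$$T(x)\in E\iff B(x)<\Psi(x).$$

*Convexity.* Suppose that $-1<a<b<c<1$, with $T(a),T(c)\in E$ and $T(b)\notin E$. Choose $t\in(0,1)$ so close to $1$ that $B-t\Psi$ is negative at $a$ and $c$. This function is nonnegative at $b$ and positive near both ends of $(-1,1)$. So it vanishes in each of $(-1,a)$, $(a,c)$ and $(c,1)$, contradicting (2).

*Strictness.* If $x\in(-1,1)$ and $T(x)\in\partial E$, then $B(x)=\Psi(x)$. Let $t\to1$ in (2). By Hurwitz's theorem, either $B-\Psi$ has at most two zeros, as required, or $B\equiv\Psi$.

In the second case, $|\lambda B-\lambda+1|=|\psi\psi^*|<1$ throughout $\mathbb D$. By the Lemma, $B$ takes values arbitrarily close to $-1$. Thus $2\lambda-1\le1$, so $\lambda=1$ and $\psi\psi^*=B$. It follows that $\psi$ has exactly one zero and that $|\psi|\ge|B|$. By the Lemma again, $\psi$ is a bijection of $\mathbb D$, so $\varphi$ is an automorphism. ∎

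## References

Theorem numbers in [2] and [4] refer to the arXiv versions.

[1] J. Arango, D. Mejía and Ch. Pommerenke, *Level curves for analytic self-maps of the unit disk*, Comput. Methods Funct. Theory 19 (2019).

[2] I. Efraimidis and P. Gumenyuk, *Hyperbolic convexity of holomorphic level sets*, Rev. Mat. Iberoam. 42 (2026), 647–664; arXiv:2411.10222.

[3] M. Elin and F. Jacobzon, *Geometric features of nonlinear resolvents in the unit disk*, arXiv:2104.00758.

[4] M. Elin, D. Shoikhet and T. Sugawa, *Geometric properties of the nonlinear resolvent of holomorphic generators*, J. Math. Anal. Appl. 483 (2020), 123614; arXiv:1901.02142.

[5] A. Eremenko and W. Hayman, *On the length of lemniscates*, Michigan Math. J. 46 (1999), 409–415.

[6] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, New York, 1981.

[7] I. Hotta, S. Schleißinger and T. Sugawa, *Nonlinear resolvents and decreasing Loewner chains*, J. Geom. Anal. 34 (2024); arXiv:2303.16489.

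[8] M. Iancu and V.-O. Nechita, *Hyperbolic curvature of holomorphic level curves*, arXiv:2511.00227.

[9] D. Mejía and Ch. Pommerenke, *The analytic fixed point function in the disk*, Comput. Methods Funct. Theory 5 (2005), 275–299.

[10] A. Yu. Solynin, *Hyperbolic convexity and the analytic fixed point function*, Proc. Amer. Math. Soc. 135 (2007), 1181–1186.
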